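\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\Scal}{\operatorname{Scal}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Submanifolds with prescribed Moebius metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Ma and Wang, and later Jimenez and Tojeiro, studied to what extent a Euclidean hypersurface is determined by its Moebius metric. In this article we treat the corresponding existence problem, in any dimension and codimension: which Riemannian metrics are Moebius metrics? We show that the local obstruction is a single convex inequality on the Weyl tensor, which is necessary in its weak form and sufficient in its strict form. In dimension four it says that the eigenvalues of the Weyl operator are at least $-1/8$. An analytic metric that satisfies the strict inequality is realized in $\R^{n(n+1)/2}$, and this dimension is optimal. On a compact manifold we characterize the interior of the set of Moebius metrics. On a closed manifold, it follows that a multiple $tg$ of a given metric is a Moebius metric for all $t$ above a threshold, and we prove that this threshold vanishes only for the conformal class of the round sphere.
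\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\R^m$, $n\geq2$, be an immersion with induced metric $g_f$, second fundamental form $\a$ and mean curvature vector field $H$. Write $\a^\circ=\a-g_fH$ and
$$
\phi^2=\frac{n}{n-1}\|\a^\circ\|^2,\qquad g_f^*=\phi^2g_f.
$$
The tensor $g_f^*$ does not change when $f$ is composed with a Moebius transformation. If $f$ has no umbilical points, it is the \emph{Moebius metric} of $f$, on which Wang \cite{Wa} built the Moebius geometry of submanifolds. We say that a Riemannian metric $g$ \emph{is a Moebius metric} if $g=g_f^*$ for some immersion $f$ into some Euclidean space.

The fibres of the map $f\mapsto g_f^*$ have been studied in detail for hypersurfaces. Those that are not determined by their Moebius metric were described in \cite{LMW} and \cite{JT1}, and the infinitesimal problem was solved for $n\geq5$ in \cite{JT2}. Much less is known about the image of this map. There are classification results for constant Moebius sectional or Ricci curvature, under restrictions on the codimension or on the normal bundle (see \cite{GLLMW}, \cite{AT} and \cite{An}). We know of no existence theorem for a general metric.

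The purpose of this article is to describe that image, that is, to prove the counterparts in Moebius geometry of the theorems of Janet--Cartan \cite{Ja}, \cite{Ca} and Nash \cite{Na}. Unlike the induced metric, the Moebius metric turns out to be subject to both local and global obstructions, however large the codimension.

To state the results we need two definitions. Given a symmetric endomorphism $B$ of $\R^n$, let $\W(B)$ be the Weyl component of the algebraic curvature operator $\Lambda^2B$. Our convention is that the curvature operator of the unit sphere is the identity. For an algebraic Weyl tensor $W$ set
$$
\nu(W)=\frac{n}{n-1}\inf\Big\{\sum_k\|B_k\|^2:\ \sum_k\W(B_k)=W,\ \ \tr B_k=0\Big\}.
$$
The function $\nu$ is finite, convex, positively homogeneous and $O(n)$-invariant. For $n\leq3$ we have $W=0$ and $\nu=0$.

Next, a \emph{Moebius variation} of $f$ is a smooth family of immersions $f_t$ with $f_0=f$ and $g^*_{f_t}=g_f^*$. Following the terminology of \cite{JT2}, we call $f$ \emph{Moebius bendable} if it has a Moebius variation whose variational vector field is, on no open subset, the restriction of a conformal Killing field. Throughout, $s_n=n(n+1)/2$.

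\begin{theorem}\label{thm:local}
Let $(M^n,g)$, $n\geq2$, be a Riemannian manifold and let $W$ be its Weyl tensor at a point $o\in M^n$.
\begin{itemize}
\item[(i)] If $g$ is a Moebius metric near $o$, then $\nu(W)\leq1$.
\item[(ii)] If $\nu(W)<1$ and $g$ is real analytic, then near $o$ it is the Moebius metric of an analytic Moebius bendable immersion into $\R^{s_n}$. For some such metrics there is no immersion with that Moebius metric into a Euclidean space of smaller dimension.
\item[(iii)] If $\nu(W)<1$ and $g$ is smooth, then near $o$ it is the Moebius metric of a smooth immersion into $\R^{s_n+2n+1}$. For $n=2$ one can take $\R^3$.
\end{itemize}
For $n=4$ one has $\nu(W)=-8\lambda_{\min}(W)$, where $\lambda_{\min}(W)$ is the least eigenvalue of $W$ acting on $\Lambda^2T_oM$.
\end{theorem}

Thus every metric of dimension two or three, and every conformally flat metric, is locally a Moebius metric. The assertion about smooth surfaces in $\R^3$ is false for the induced metric, by the recent example in \cite{OA}.

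The local condition does not suffice globally. In the next statement $f_0$ may have umbilical points, and inequalities between symmetric tensors are meant pointwise.

\begin{theorem}\label{thm:global}
Let $(M^n,g)$, $n\geq2$, be a compact Riemannian manifold, possibly with boundary. The following are equivalent:
\begin{itemize}
\item[(a)] there is a conformal immersion $f_0\colon M^n\to\R^m$, for some $m$, with $g^*_{f_0}<g$;
\item[(b)] every metric in some $C^\infty$-neighborhood of $g$ is a Moebius metric.
\end{itemize}
Moreover, any $f_0$ as in $(a)$ is a $C^1$-limit of Moebius bendable embeddings into $\R^{m+s_n+4n+8}$ whose Moebius metric is $g$.
\end{theorem}

In particular, any metric that is conformal to a Moebius metric and strictly larger than it is again a Moebius metric. Hence the set of Moebius metrics on a compact manifold lies in the closure of its interior. Along a ray of metrics we have the following.

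\begin{theorem}\label{thm:threshold}
Let $(M^n,g)$, $n\geq2$, be a closed connected Riemannian manifold. There is a number $\tau$, with $\max_M\nu(W)\leq\tau<\infty$, such that $tg$ is a Moebius metric if $t>\tau$ and is not one if $0<t<\tau$. For large $t$, it is the Moebius metric of an embedding into $\R^{s_n+4n+8}$. Finally, $\tau=0$ if and only if $(M^n,g)$ is conformally diffeomorphic to the round sphere.
\end{theorem}

For instance, every closed space form or Einstein manifold, suitably rescaled, is a Moebius metric. Every metric conformal to the round sphere is one with no rescaling. Flat tori have $\nu=0$ but $\tau>0$.

In some cases the local bound is also the global one. The product $\Sf^2\times\Sf^2$ of two spheres of Gauss curvature $K$ has $\nu=8K/3$, and the Fubini--Study metric on $\C P^2$ has $\nu=2\Scal/3$. The standard minimal embeddings of these spaces into $\Sf^5$ and $\Sf^7$ have scalar curvature $8$ and $\phi^2=16/3$, so their Moebius metrics have $\nu=1$. Therefore these metrics are Moebius metrics, locally or globally, exactly when $K\leq3/8$ and $\Scal\leq3/2$, respectively.

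We leave two points open. We do not decide in general the borderline cases $\nu=1$ and $t=\tau$, and for smooth metrics with $n\geq3$ we do not reach the dimension $s_n$.

Our approach is not based on the Moebius structure equations, except for surfaces in $\R^3$. The analytic part of Theorem \ref{thm:local} follows Janet's induction, with the conformal factor as an additional unknown. The closest earlier result is the conformal embedding theorem of Jacobowitz and Moore \cite{JM}, where the Moebius metric is not controlled. The main step is algebraic. One has to solve the Gauss equation in codimension $n(n-1)/2$ by a second fundamental form that is non-degenerate in the sense of Janet and Cartan and also has a prescribed length. That length may be arbitrarily close to the least possible one, where all solutions may be degenerate. We start in higher codimension and lower the rank one unit at a time, using Bertini's theorem to keep control of the kernel. The freedom of adding a symmetric $4$-tensor to a solution of the Gauss equation is classical (see \cite{BBG}), and rank reduction along an affine space of positive semidefinite matrices is familiar from convex geometry (see \cite{Ba}). The proof of Theorem \ref{thm:global} adapts the twist and the algebraic inversion of Nash \cite{Na}, in the spirit of Gromov's treatment of immersions with prescribed curvature in \cite[Section 3.1.5]{Gr}.

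\section{The implicit function theorem for strongly free maps}

In this section $(M^n,\hat g)$ is a compact Riemannian manifold, possibly with boundary, and $\Delta=\tr\nabla^2$ is its Laplacian. If $f$ is an isometric immersion of $\hat g$, then $\Delta f=nH$ and the Gauss equation gives
\be\label{phi}
\phi^2=\|\Delta f\|^2-\frac{n}{n-1}\Scal_{\hat g}.
\ee
For an arbitrary map $h\colon M^n\to\R^N$ define
$$
\D(h)=(\<dh,dh\>,\|\Delta h\|^2).
$$
Since $\Delta$ is fixed, $\D(h_1,h_2)=\D(h_1)+\D(h_2)$. By \eqref{phi}, if $\hat g=e^{2w}g$ then
\be\label{target}
\D(f)=(\hat g,\psi),\quad\mbox{where}\quad\psi=e^{-2w}+\frac{n}{n-1}\Scal_{\hat g},
\ee
implies that $g_f^*=g$.

Recall that $h$ is \emph{free} if the vectors $\partial_ih$ and $\nabla^2_{ij}h$, $i\leq j$, are linearly independent at each point. We call it \emph{strongly free} if the $s_n+2n+1$ vectors
$$
\partial_ih,\quad\nabla^2_{ij}h,\quad\partial_i\Delta h,\quad\Delta^2h
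$$
are linearly independent at each point.

We use the following form of the Nash--Moser theorem \cite[Part III, Theorem 1.1.3]{Ha}. Let $P$ be a smooth tame map on an open subset of a tame Fr\'echet space, whose derivative has a smooth tame family of right inverses. Then, for each $h$, there is a smooth right inverse of $P$ defined near $P(h)$ and taking $P(h)$ to $h$. Differential operators on a compact manifold, linear or not, are smooth tame maps.

\begin{proposition}\label{ift}
If $h$ is strongly free, there is a smooth map $\mathcal R$, defined on a $C^\infty$-neighborhood of $\D(h)$, with $\D\circ\mathcal R=\mathrm{id}$ and $\mathcal R(\D(h))=h$. If $h$ is free, the same holds for the operator $h\mapsto\<dh,dh\>$.
\end{proposition}

\begin{proof}
We must solve
$$
\<\partial_iu,\partial_jh\>+\<\partial_ju,\partial_ih\>=\gamma_{ij},\qquad2\<\Delta u,\Delta h\>=\zeta.
$$
Let $u$ be the solution of least length of the linear algebraic system
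$$
\<u,\partial_ih\>=0,\quad\<u,\nabla^2h\>=-\frac\gamma2,\quad\<u,\partial_i\Delta h\>=0,\quad\<u,\Delta^2h\>=\frac{\zeta+\Delta\tr\gamma}{2}.
$$
The derivative of the first equation, together with the second, gives the condition on $\gamma$. The divergence of the third gives $\<\nabla u,\nabla\Delta h\>=-\<u,\Delta^2h\>$. Hence
$$
-\tfrac12\Delta\tr\gamma=\Delta\<u,\Delta h\>=\<\Delta u,\Delta h\>-\<u,\Delta^2h\>,
$$
which is the condition on $\zeta$. Since $u$ is a differential operator in $(h,\gamma,\zeta)$ on the open set of strongly free maps, the Nash--Moser theorem applies. The last assertion, due to Nash, uses only the first two equations.
\end{proof}

\begin{lemma}\label{sfree}
There is a strongly free isometric embedding of $(M^n,\hat g)$ into $\R^{s_n+4n+4}$.
\end{lemma}

\begin{proof}
By Gromov's theorem \cite[Section 3.1.7]{Gr}, there is a free isometric immersion $F\colon M^n\to\R^{s_n+2n+3}$. Consider the bundle of linear functionals on $4$-jets spanned by $\partial_i$, $\nabla^2_{ij}$, $\partial_i\Delta$ and $\Delta^2$. Its elements $P$ for which $PF$ is orthogonal to all $\partial_iF$ and $\nabla_{ij}^2F$ form a subbundle $\mathcal P$ of rank $n+1$. The non-injective linear maps $\R^{n+1}\to\R^{2n+1}$ form a set of codimension $n+1$. Thus, by jet transversality, a generic map $k\colon M^n\to\R^{2n+1}$ is an embedding such that $P\mapsto Pk$ is injective on every fibre of $\mathcal P$. Then $(F,k)$ is strongly free.

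By Proposition \ref{ift}, for small $\delta>0$ there are maps $F_\delta$, converging to $F$, that induce $\hat g-\delta^2\<dk,dk\>$. For small $\delta$ the map $(F_\delta,k)$ is strongly free, and hence so is the isometric embedding $(F_\delta,\delta k)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:global} and \ref{thm:threshold}}

\noindent\emph{Proof of Theorem \ref{thm:global}:} Let $f_0$ be as in $(a)$, write $\hat g=g_{f_0}=e^{2w}g$, and let $\psi$ be given by \eqref{target}. By \eqref{phi}, the assumption says that $\|\Delta f_0\|^2<\psi$. Take $h$ from Lemma \ref{sfree}, and take $\epsilon>0$ so small that
$$
\psi_1=\psi-(1-\epsilon)\|\Delta f_0\|^2-\epsilon\|\Delta h\|^2>0.
$$
Choose functions $\varphi_1,\varphi_2$ with no common critical point, and define $b>0$ by $b^2(\|\nabla\varphi_1\|^4+\|\nabla\varphi_2\|^4)=\psi_1$. Consider
$$
k=(z_1,z_2)\colon M^n\to\C^2=\R^4,\qquad z_j=\lambda^{-2}be^{i\lambda\varphi_j}.
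$$
We have
\begin{align*}
\<dz_j,dz_j\>&=\lambda^{-2}b^2d\varphi_j^2+\lambda^{-4}db^2,\\
|\Delta z_j|^2&=(b\|\nabla\varphi_j\|^2-\lambda^{-2}\Delta b)^2+\lambda^{-2}(2\<\nabla b,\nabla\varphi_j\>+b\Delta\varphi_j)^2.
\end{align*}
These expressions do not oscillate, so $\D(k)\to(0,\psi_1)$ in $C^\infty$ as $\lambda\to\infty$. Let $\mathcal R$ be given by Proposition \ref{ift} for $\sqrt\epsilon\,h$. For large $\lambda$ the map
\be\label{htilde}
\tilde h=\mathcal R\big(\D(\sqrt\epsilon\,h)+(0,\psi_1)-\D(k)\big)
\ee
is defined, and it is an embedding close to $\sqrt\epsilon\,h$. The embedding $f=(\sqrt{1-\epsilon}\,f_0,\tilde h,k)$ satisfies \eqref{target}, hence $g_f^*=g$. It is as $C^1$-close to $(f_0,0,0)$ as we wish if $\epsilon$ is small and $\lambda$ is large.

We now show that $f$ is Moebius bendable. For $\kappa\in C^\infty(M)$, replace $k$ by $k+t(\kappa,0,0,0)$, both in $f$ and in \eqref{htilde}. For small $t$ this gives a Moebius variation of $f$, and $\kappa$ is a component of its variational vector field. Conformal Killing fields are polynomial of degree at most two. Given a nonempty open set $U$, the functions that agree on $U$ with such a polynomial in the components of $f$ form a proper closed subspace of $C^\infty(M)$. By Baire's theorem we can choose $\kappa$ outside these subspaces for all $U$ in a countable base. This proves the last assertion.

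To see that $(a)$ implies $(b)$, notice that $f_1=(\sqrt{1-\epsilon}\,f_0,\sqrt\epsilon\,h)$ is free, induces $\hat g$ and satisfies $g_{f_1}^*<g$. If $g'$ is close to $g$, Proposition \ref{ift} gives an isometric immersion $f'$ of $e^{2w}g'$ close to $f_1$. Then $g^*_{f'}<g'$, so $g'$ is a Moebius metric by what we have just proved. Conversely, if $(b)$ holds then $tg=g^*_{f_0}$ for some $t<1$ and some $f_0$, and this $f_0$ is as in $(a)$.\qed\vspace{2ex}

For the next proof we recall some facts from conformal geometry (see \cite{BEG} and \cite{Go}). Let $n\geq3$, let $P$ be the Schouten tensor of $g$, and set
$$
E_g(\sigma)=(\nabla^2\sigma+\sigma P)^\circ,\qquad I_g(\sigma)=\frac2n\sigma\Delta\sigma-\|\nabla\sigma\|^2+\frac{\Scal}{n(n-1)}\sigma^2,
$$
where $^\circ$ denotes the trace-free part. If $\hat g=e^{2w}g$, then $E_{\hat g}(e^w\sigma)=e^wE_g(\sigma)$ and $I_{\hat g}(e^w\sigma)=I_g(\sigma)$. On a connected manifold, a solution of $E_g(\sigma)=0$ is determined by the values of $\sigma$, $d\sigma$ and $\Delta\sigma$ at one point, and $I_g(\sigma)$ is constant. Where $\sigma\neq0$, the metric $\sigma^{-2}g$ is Einstein with scalar curvature $n(n-1)I_g(\sigma)$.

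\begin{lemma}\label{almost}
Let $(M^n,g)$, $n\geq3$, be closed. There is a constant $C$ with the following property. If $g_f^*=tg$ with $0<t\leq1$, $g_f=e^{2w}g$ and $o\in M^n$, then $\sigma=\frac12e^{-w}\|f-f(o)\|^2$ satisfies
$$
\|E_g(\sigma)\|\leq C\sqrt t\,(|\sigma|+\|\nabla\sigma\|+\|\nabla^2\sigma\|).
$$
\end{lemma}

\begin{proof}
We first compute in the metric $\hat g=g_f$. Put $v=f-f(o)$ and $\hat\sigma=\|v\|^2/2$, so that $\nabla^2\hat\sigma=\hat g+\<\a,v\>$. The Gauss equation gives $P^\circ=\<\a^\circ,H\>-Q^\circ/(n-2)$, where $Q_{ij}=\sum_k\<\a^\circ_{ik},\a^\circ_{jk}\>$. Therefore
$$
E_{\hat g}(\hat\sigma)=\<\a^\circ,v^\perp+\hat\sigma H\>-\frac{\hat\sigma}{n-2}Q^\circ.
$$
From $\|v^\perp\|^2=2\hat\sigma-\|\nabla\hat\sigma\|^2$, $\Delta\hat\sigma=n+n\<H,v\>$ and \eqref{phi} we obtain
$$
\|v^\perp+\hat\sigma H\|^2=I_{\hat g}(\hat\sigma)+\hat\sigma^2\phi^2/n^2.
$$
Now $\|\a^\circ\|\leq\phi$, $\|Q^\circ\|\leq\phi^2$ and $e^{2w}\phi^2=t$. Returning to the metric $g$, we get
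$$
\|E_g(\sigma)\|\leq\sqrt t\,\big(I_g(\sigma)+t\sigma^2\big)^{1/2}+t\sigma,
$$
and the estimate follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:threshold}:} Take $\hat g=g$ and let $h$ be given by Lemma \ref{sfree}. For large $t$ we have $g_h^*<tg$. The construction in the proof of Theorem \ref{thm:global}, with $\epsilon=1$ and without $f_0$, then realizes $tg$ in $\R^{s_n+4n+8}$. Let $\tau$ be the infimum of those $t>0$ for which $tg$ is a Moebius metric. By Theorem \ref{thm:global}, $tg$ is a Moebius metric for all $t>\tau$. The lower bound for $\tau$ follows from part $(i)$ of Theorem \ref{thm:local}, proved in the next section, since $\nu(W_{tg})=\nu(W_g)/t$. If $g$ is conformal to the round metric, Theorem \ref{thm:global} applied to an umbilical $f_0$ gives $\tau=0$.

Assume conversely that $\tau=0$. If $n=2$, the inequality $\int\|H\|^2\geq4\pi$, valid in any codimension \cite{Ch}, shows that the area of any Moebius metric is
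$$
4\int(\|H\|^2-K)\geq16\pi-8\pi\chi(M).
$$
Hence $\chi(M)=2$, and we conclude by uniformization.

Now let $n\geq3$. Fix $o\in M^n$ and $p>n$, and take immersions with Moebius metrics $t_jg$, where $t_j\to0$. Let $\sigma_j$ be the functions of Lemma \ref{almost}, multiplied by positive constants so that $\|\sigma_j\|_{L^p}=1$. The operator $E_g$ has injective symbol, so
$$
\|\sigma_j\|_{W^{2,p}}\leq C'(\|E_g(\sigma_j)\|_{L^p}+1).
$$
By the lemma, $\sigma_j$ is bounded in $W^{2,p}$ and $E_g(\sigma_j)\to0$ in $L^p$. A subsequence converges in $C^1$ to a solution $\sigma\not\equiv0$ of $E_g(\sigma)=0$, smooth by elliptic regularity, with $\sigma\geq0$ and $\sigma(o)=0$.

At a zero of $\sigma$ we have $d\sigma=0$. Hence $I_g(\sigma)=0$, and $\nabla^2\sigma=cg$ there with $c>0$. Thus the zeros are finite in number, and $\sigma^{-2}g$ is a Ricci-flat metric on their complement. Near a zero, $\sigma=\frac c2r^2+O(r^3)$ in normal coordinates, so after an inversion $\sigma^{-2}g$ is asymptotic to the Euclidean metric. This metric is therefore complete, and its asymptotic volume ratio is at least one. By the Bishop--Gromov theorem it is isometric to $\R^n$. It follows that $M^n$ is homeomorphic to $\Sf^n$ and, by continuity, conformally flat. By Kuiper's theorem \cite{Ku}, it is conformally diffeomorphic to the round sphere.\qed

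\section{Proof of Theorem \ref{thm:local}}

We begin with the algebraic results. Let $V$ be the space of trace-free symmetric $n\times n$ matrices. Extend $\W$ to a linear map on the symmetric endomorphisms $G$ of $V$ by $\W(B\otimes B)=\W(B)$. Then
$$
\nu(W)=\frac n{n-1}\inf\{\tr G:\ G\geq0,\ \W(G)=W\}.
$$
For $n\geq4$ the space of Weyl tensors is a nontrivial irreducible $O(n)$-module. Thus $\W$ is onto and $\W(\mathrm{Id}_V)=0$. Adding multiples of $\mathrm{Id}_V$, we see that $\nu$ is finite and that, for all $n\geq2$,
\be\label{G0}
\nu(W)<1\iff\mbox{there is }G>0\mbox{ with }\W(G)=W\mbox{ and }\tr G=\frac{n-1}n.
\ee

\begin{lemma}\label{four}
If $n=4$, then $\nu(W)=-8\lambda_{\min}(W)$.
\end{lemma}

\begin{proof}
If $B=\mathrm{diag}(b_1,\dots,b_4)$ is trace-free, then $e_1\wedge e_2\pm e_3\wedge e_4$ are eigenvectors of $\W(B)$ with eigenvalue
$$
\tfrac12(b_1b_2+b_3b_4)+\tfrac1{12}\|B\|^2=\tfrac12(b_1+b_2)^2-\tfrac16\|B\|^2,
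$$
and similarly for the other pairs of indices. Hence $\W(B)\geq-\frac16\|B\|^2$, which gives $\nu(W)\geq8m$ for $m=-\lambda_{\min}(W)$.

For the opposite inequality we may assume $m>0$. Given unit vectors $\omega^\pm\in\Lambda^2_\pm$, a suitable conjugate $B$ of $\frac12\mathrm{diag}(1,1,-1,-1)$ has $\|B\|=1$ and $\W(B)^\pm=\frac12\omega^\pm\otimes\omega^\pm-\frac16$. Diagonalize
$$
W^\pm+m=\sum_im_i^\pm\,\omega_i^\pm\otimes\omega_i^\pm,\qquad m_i^\pm\geq0,\qquad\sum_im_i^\pm=3m.
$$
Let $B_{ij}$ correspond to $(\omega_i^+,\omega_j^-)$, and put $t_{ij}=2m_i^+m_j^-/(3m)$. Then $\sum t_{ij}\W(B_{ij})=W$ and $\sum t_{ij}=6m$, so $\nu(W)\leq8m$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{rank}
Let $G_0$ be a positive definite endomorphism of $V$. There is $G\geq0$, with $\W(G)=\W(G_0)$ and $\tr G=\tr G_0$, whose kernel has a basis $A_1,\dots,A_{n-1}$ such that $e_n,A_1e_n,\dots,A_{n-1}e_n$ is a basis of $\R^n$.
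\end{lemma}

\begin{proof}
Write $q_0=\sum x_i^2$ and $q_A=\<Ax,x\>$ for $A\in V$. We construct inductively $G_j\geq0$, $0\leq j\leq n-1$, with the same Weyl component and trace as $G_0$, such that:
\begin{itemize}
\item[(1)] $\ker G_j=\spa\{A_1,\dots,A_j\}$, and $e_n,A_1e_n,\dots,A_je_n$ are linearly independent;
\item[(2)] if $j\leq n-2$, the ideal $J=(q_0,q_{A_1},\dots,q_{A_j})$ defines a smooth complete intersection $Z\subset\C P^{n-1}$ of dimension $n-2-j$.
\end{itemize}
Both hold for $j=0$. Suppose they hold for some $j\leq n-2$. Complete intersections are Cohen--Macaulay, and they are connected when their dimension is positive. Thus $J$ is a radical ideal, and it is prime if $j\leq n-3$. Let $U=(\ker G_j)^\perp\subset V$. The map $A\mapsto q_A$ identifies $U$ with the real quadratic forms modulo $J$.

Let $\ell$ be a linear functional on the real quartic forms that vanishes on those in $J$. Define a symmetric endomorphism $S_\ell$ of $V$ by
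$$
\<S_\ell A,B\>=\ell(q_Aq_B).
$$
It vanishes on $\ker G_j$, so it preserves $U$. It is given by a totally symmetric $4$-tensor, which is trace-free because $\ell$ vanishes on multiples of $q_0$. Hence $\W(S_\ell)=0$ and $\tr S_\ell=0$. Call a nonzero $A\in U$ \emph{attainable} if, for some $\ell$, the endomorphism $G_j+S_\ell$ of $U$ is positive semidefinite with kernel $\R A$.

First we show that the attainable vectors span $U$. Given $[\theta]\in Z$, write $\theta\theta^t=u+iv$. Then $u,v\in U$. They are linearly independent, for otherwise a multiple of $\theta$ would be real, contradicting $q_0(\theta)=0$. If $\ell$ is the real part of evaluation at $\theta$, then $S_\ell=u\otimes u-v\otimes v$. Relative to the inner product defined by $G_j$ on $U$, this form has exactly one positive and one negative eigenvalue. Hence $G_j+tS_\ell$ is positive semidefinite on $U$ with one-dimensional kernel for two values of $t$, and the two kernels span $G_j^{-1}\spa\{u,v\}$. If $B\in U$ is orthogonal to all such $u$ and $v$, then $q_B$ vanishes on $Z$, so $B=0$ because $J$ is radical. This proves the claim.

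Next we show that the set of attainable vectors is open if $j\leq n-3$. For any nonzero $A\in U$, the linear map $\ell\mapsto S_\ell A$ is onto $U$. Indeed, if $B\in U$ is orthogonal to its image, then $q_Aq_B\in J$, and $B=0$ because $J$ is prime. Suppose that $A$ is attained by $\ell$. For $A'$ near $A$ there is then a small $\ell'$ with $S_{\ell'}A'=-(G_j+S_\ell)A'$. The endomorphism $G_j+S_{\ell+\ell'}$ of $U$ annihilates $A'$, and its other eigenvalues remain positive. So $A'$ is attainable.

Finally, those $A\in U$ for which $Ae_n$ lies in $L=\spa\{e_n,A_1e_n,\dots,A_je_n\}$ form a proper subspace. For if $0\neq\eta\perp L$, then $B=\eta e_n^t+e_n\eta^t$ belongs to $U$ and $Be_n=\eta$.

If $j=n-2$, we take any attainable $A_{j+1}$ outside this subspace. If $j\leq n-3$, Bertini's theorem says that $q_A=0$ meets $Z$ transversally for all $A$ in a nonempty Zariski open subset of $U\otimes\C$. Since the attainable vectors form a nonempty open subset of $U$, we can choose $A_{j+1}$ with this property as well. In both cases the corresponding $G_{j+1}=G_j+S_\ell$ completes the induction.
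\end{proof}

From now on $o$ and $W$ are as in Theorem \ref{thm:local}, and $T_oM$ is identified isometrically with $\R^n$. Let $\beta\colon\R^n\times\R^n\to\R^p$ be a trace-free symmetric bilinear form with components $B_1,\dots,B_p$. We call $\beta$ \emph{admissible} if
$$
\|\beta\|^2=\frac{n-1}n,\qquad\sum_k\W(B_k)=W,
$$
and the vectors $\beta_{ab}$, $1\leq a\leq b\leq n-1$, are linearly independent.

\begin{corollary}\label{adm}
If $\nu(W)<1$, there is an admissible $\beta$ with $p=s_n-n$. There is also one with $p=s_n-1$ that is injective as a linear map on $V$.
\end{corollary}

\begin{proof}
Take $G_0$ from \eqref{G0}, and let $G$ be either the endomorphism given by Lemma \ref{rank} or $G_0$ itself. Its rank $p$ is $s_n-n$ or $s_n-1$, respectively. Write $G=\sum_{k=1}^pB_k\otimes B_k$ and let $\beta$ have components $B_k$. Suppose that $\sum c_{ab}\beta_{ab}=0$, where $c$ is a symmetric matrix with $ce_n=0$. Then $c^\circ\in\ker G$, and $c^\circ e_n$ is a multiple of $e_n$. Lemma \ref{rank} gives $c^\circ=0$ in the first case, and this is obvious in the second. Since $ce_n=0$, we get $c=0$.
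\end{proof}

\begin{proposition}\label{ck}
Let $\beta$ be admissible, let $H\in\R^p$ be orthogonal to its image, and put $\a=\beta+\<\,,\,\>H$. Let $k\colon\R^n\to\R^q$, $q\geq0$, be a polynomial map with vanishing $2$-jet at the origin. If $g$ is analytic, there is an analytic germ of immersion $f$ into $\R^n\times\R^p\times\R^q$ with $g_f^*=g$. It has second fundamental form $\a$ at $o$, and its last component is $k$ in suitable coordinates centered at $o$ and orthonormal there. If $g$ is smooth, the same holds for formal power series.
\end{proposition}

\begin{proof}
The curvature tensor that the Gauss equation assigns to $\a$ has Weyl component $W$. So it is the curvature tensor at $o$ of a conformal metric $\bar g=\mu^{-1}g$, where $\mu$ is analytic if $g$ is, $\mu(o)=1$ and $d\mu(o)=0$. Take normal coordinates $x$ for $\bar g$ and put
$$
F(x)=\Big(x-\tfrac16A_{\a(x,x)}x,\ \tfrac12\a(x,x),\ k(x)\Big),
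$$
where $\<A_\xi x,y\>=\<\a(x,y),\xi\>$. Then
$$
\|dF(y)\|^2=\|y\|^2-\tfrac13\big(\<\a(x,x),\a(y,y)\>-\|\a(x,y)\|^2\big)+O(\|x\|^4).
$$
Writing $O(r)$ for $O(\|x\|^r)$, this gives
\be\label{approx}
\<dF,dF\>=\bar g+O(3).
\ee
Subscripts on maps will denote partial derivatives. For $0\leq r\leq n$ let
$$
V_r=\spa\{e_i,\ \a_{ab}:\ i\leq r,\ a\leq b<r\}.
$$
The listed vectors are linearly independent, so $\dim V_r=s_r$.

We claim that, for each $r\leq n-1$, the restriction of $\bar g$ to $\R^r=\{x_{r+1}=\dots=x_n=0\}$ has an isometric immersion $f$ such that $f-F$ is $O(3)$ and takes values in $V_r$. This is trivial for $r=0$. Let $u$ be such an immersion of $\R^{r-1}$, where $r\leq n$. In the following, $a,b<r$ and $i\leq r$, and $\Gamma$ denotes the Christoffel symbols of the first kind.

On $\R^{r-1}$ we look for $v$, with $v-F_r$ taking values in $V_r$, such that
\be\label{data}
\<v,u_a\>=\bar g_{ar},\qquad\<v,u_{ab}\>=\Gamma_{ab,r},\qquad\|v\|^2=\bar g_{rr}.
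\ee
The linearization of these $s_r$ equations at $x=0$, $v=e_r$ is invertible on $V_r$. The choice $v=F_r$ satisfies them up to $O(2)$. This follows from \eqref{approx} and from $\<F_r,u_{ab}-F_{ab}\>=O(2)$, which holds because $u-F$ takes values in $V_{r-1}$ and $V_{r-1}\perp F_r(0)$. So there is a solution $v=F_r+O(2)$.

Now consider on $\R^r$, for $f-F$ with values in $V_r$, the system
\be\label{janet}
\<f_{rr},f_i\>=\Gamma_{rr,i},\qquad\<f_{rr},f_{ab}\>=\<f_{ra},f_{rb}\>+c_{ab}(\bar g),
\ee
where
$$
2c_{ab}(\bar g)=\partial_a\partial_r\bar g_{br}+\partial_b\partial_r\bar g_{ar}-\partial_r^2\bar g_{ab}-\partial_a\partial_b\bar g_{rr},
$$
with the data $f=u$ and $f_r=v$ on $x_r=0$. In terms of $E=\<df,df\>-\bar g$, the system \eqref{janet} reads
\be\label{error}
\partial_rE_{rr}=0,\qquad2\partial_rE_{ar}=\partial_aE_{rr},\qquad c_{ab}(E)=0.
\ee
By \eqref{approx}, the $2$-jet of $F$ satisfies it at the origin, and near that jet it can be solved for $f_{rr}$. The Cauchy--Kovalevskaya theorem gives a solution $f=F+O(3)$. By \eqref{data} and the choice of $u$, we have $E=0$ and $\partial_rE_{ab}=0$ on $x_r=0$. Then \eqref{error} gives, in turn, $E_{rr}=0$, $E_{ar}=0$ and $E_{ab}=0$. This proves the claim.

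For $r=n$ we keep the data $u$ and $v$, but we introduce a further unknown $w$, with $w=w_n=0$ on $x_n=0$. We write \eqref{janet} for the metric $\hat g=e^{2w}\bar g$, and add the equation
\be\label{extra}
\phi^2=e^{-2w}\mu.
\ee
Here $\phi^2$ is computed from $f$ and its own induced metric, so it is an analytic function of the first and second derivatives of $f$. At the origin, $(f_{nn},w_{nn})=(F_{nn}(0),0)$ solves the enlarged system, because $\|\beta\|^2=(n-1)/n$.

Let us check that the system can be solved for $(f_{nn},w_{nn})$ near this value. The derivative $w_{nn}$ occurs only in $c_{ab}(\hat g)$, through the term $-\hat g_{ab}w_{nn}$. So an element $(\xi,\omega)\in V_n\times\R$ of the kernel of the linearization satisfies
$$
\<\xi,e_i\>=0,\qquad\<\xi,\a_{ab}\>=-\omega\delta_{ab},\qquad\<\xi,\beta_{nn}\>=0.
$$
The second equation says that $\<\xi,\beta_{ab}\>=-(\omega+\<\xi,H\>)\delta_{ab}$. Since $\beta_{nn}=-\sum_a\beta_{aa}$, the third one yields $\<\xi,\beta_{ab}\>=0$. By the first,
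$$
\xi=\sum c'_{ab}\a_{ab}=\sum c'_{ab}\beta_{ab}+(\tr c')H
$$
for some symmetric matrix $c'$. As $H$ is orthogonal to the $\beta_{ab}$, we obtain $\sum c'_{ab}\beta_{ab}=0$. Thus $c'=0$, and hence $\xi=0$ and $\omega=0$.

The Cauchy--Kovalevskaya theorem now gives $(f,w)$, with $f=F+O(3)$. The metrics $\hat g$ and $\bar g$ have the same $1$-jet along $x_n=0$, so the preceding argument shows that $g_f=\hat g$. By \eqref{extra}, $g_f^*=\mu\bar g=g$. The last component of $f$ is $k$, since $V_n\subset\R^n\times\R^p$.

Only the implicit function theorem and the Cauchy--Kovalevskaya theorem have been used, and both hold for formal power series.
\end{proof}

For surfaces there is a direct argument in the smooth category.

\begin{proposition}\label{surf}
Every smooth metric on a surface is locally the Moebius metric of a smooth immersion into $\R^3$.
\end{proposition}

\begin{proof}
We use the fundamental theorem of conformal surface theory \cite[Section 3]{BPP}. Complex functions $\kappa$ and $c$ on a disc that satisfy
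$$
\tfrac12c_{\bar z}=3(\bar\kappa)_z\kappa+\bar\kappa\kappa_z,\qquad\operatorname{Im}\big(\kappa_{\bar z\bar z}+\tfrac12\bar c\kappa\big)=0
$$
are the conformal Hopf differential and the Schwarzian of a conformal immersion into $\Sf^3$. Its Moebius metric is a fixed constant multiple of $|\kappa|^2|dz|^2$.

In an isothermal coordinate $z=x+iy$ we must therefore solve these equations with $\kappa=e^{L+i\theta}$, where $L$ is given and $\theta$ is real. They become
\begin{gather}
c_{\bar z}=4e^{2L}(2L_z-i\theta_z),\label{gauss}\\
\theta_{xx}-\theta_{yy}-2\tan\theta\,\theta_{xy}=-\frac4{\cos\theta}\operatorname{Im}\Big(e^{i\theta}\big((L_{\bar z}+i\theta_{\bar z})^2+L_{\bar z\bar z}+\tfrac12\bar c\big)\Big).\label{codazzi}
\end{gather}
After a dilation of the coordinate, $e^L$ and $dL$ are $O(\epsilon)$ in every $C^k$-norm on the unit disc $D$. Multiply both right-hand sides by a cutoff function $\chi$ that is supported in $D$ and equal to one near the origin.

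Given $\tilde\theta$ in the closed unit ball of $H^5(D)$, solve \eqref{gauss}, with $\tilde\theta$ in place of $\theta$, by the Cauchy transform. Then $\|c\|_{H^5(D)}=O(\epsilon^2)$. With this $c$, equation \eqref{codazzi} is a quasilinear strictly hyperbolic equation whose right-hand side at $\theta=0$ is $O(\epsilon)$ in $H^5$. By the standard existence theory \cite[Chapter VI]{Ho}, for small $\epsilon$ it has a unique solution on $|x|\leq1$ with zero Cauchy data on $x=0$, and $\|\theta\|_{H^6(D)}=O(\epsilon)$.

The map $\tilde\theta\mapsto\theta|_D$ sends the unit ball of $H^5(D)$ into a compact subset of itself. It is continuous, by compactness and uniqueness. By Schauder's theorem it has a fixed point. If the fixed point lies in $H^s(D)$, $s\geq5$, then so does $c$, and the energy estimates give $\theta\in H^{s+1}(D)$. Thus $\theta$ and $c$ are smooth. They solve the original equations where $\chi=1$.
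\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:local}:} The formula for $n=4$ is Lemma \ref{four}.\vspace{1ex}

\noindent\emph{Part $(i)$:} Suppose that $g=\phi^2g_f$. By the Gauss equation, the Weyl operator of $g_f$ is $\sum_k\W(A_k^\circ)$, where the $A_k^\circ$ are the trace-free shape operators in an orthonormal normal frame. The Weyl operator of $g$ is then $\sum_k\W(A_k^\circ/\phi)$. Since $\sum_k\|A_k^\circ/\phi\|^2=(n-1)/n$, we get $\nu(W)\leq1$.\vspace{1ex}

\noindent\emph{Part $(ii)$:} Apply Proposition \ref{ck} to the first form in Corollary \ref{adm}, with $H=0$ and $q=0$. This gives an analytic germ $f$ into $\R^{s_n}$ with $g_f^*=g$.

To bend it, let $\sigma$ be a polynomial in $x_1,\dots,x_{n-1}$ that is $O(3)$. In the proof of Proposition \ref{ck}, replace $\bar g$ by $e^{2t\sigma}\bar g$ and $\mu$ by $e^{-2t\sigma}\mu$, keeping the coordinates and $F$. Equation \eqref{approx} still holds. Regarding $t$ as one more variable, we obtain an analytic Moebius variation $f_t$ of $f$ such that $g_{f_t}=e^{2t\sigma}g_f$ along $x_n=0$. If its variational vector field is the restriction of a conformal Killing field on some open subset, the same is true near $o$, by analyticity. Then $\sigma$ is the restriction to $x_n=0$ of the conformal factor of that field along $f$. These restrictions form a finite-dimensional space of germs that depends only on $f$, and it suffices to choose $\sigma$ outside it.

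To prove that the dimension is optimal, let $m<s_n$. The $r$-jet of $g_f^*$ at $o$ is a smooth function of the $(r+2)$-jet of $f\colon M^n\to\R^m$. For large $r$ we have
$$
m\binom{n+r+2}{n}<s_n\binom{n+r}{n},
$$
so the $r$-jets of such Moebius metrics form a set of measure zero. The condition $\nu(W)<1$ defines a nonempty open set of $r$-jets, and every jet is that of an analytic metric. Hence some analytic metrics with $\nu(W)<1$ are not realized in $\R^m$ for any $m<s_n$.\vspace{1ex}

\noindent\emph{Part $(iii)$:} The assertion for $\R^3$ is Proposition \ref{surf}. In general, take the second form $\beta$ in Corollary \ref{adm}, regarded as having values in $\R^{s_n}$, and take $H\neq0$ orthogonal to its image. Then the vectors $\a_{ij}$, $i\leq j$, form a basis of $\R^{s_n}$. Apply the formal version of Proposition \ref{ck} with
$$
k(x)=(x_1^3,\dots,x_n^3,x_1^4).
$$
By Borel's lemma and \eqref{phi}, we obtain a smooth map $f$ into $\R^{s_n+2n+1}$ and a smooth metric $\hat g$ conformal to $g$ such that
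$$
e=(\hat g,\psi)-\D(f)
$$
vanishes to infinite order at $o$. Here $\psi$ is the function associated with $\hat g$ and $g$ in \eqref{target}.

At $o$, the first and second derivatives of $f$ span $\R^{n+s_n}\times\{0\}$. The projections of $\partial_i\Delta f$ and $\Delta^2f$ onto the remaining factor $\R^n\times\R$ are $(6e_i,0)$ and $(\ast,24)$. Hence $f$ is strongly free on a small closed ball about $o$. Let $\mathcal R$ be given by Proposition \ref{ift} on that ball, and let $\chi$ be a compactly supported function equal to one near the origin. Since $e$ is flat at $o$, we have $\chi(x/\rho)e\to0$ in $C^\infty$ as $\rho\to0$. For small $\rho$, the map
$$
\tilde f=\mathcal R\big(\D(f)+\chi(x/\rho)e\big)
$$
is therefore defined and satisfies \eqref{target} near $o$. Thus $g^*_{\tilde f}=g$ near $o$.\qed

\end{document}
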